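\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{exa}[lem]{Example}
\newtheorem{prob}[lem]{Problem}
\newtheorem{defi}[lem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sym}{\mathfrak{S}}

\title{Random Transpositions on Alternating Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diaconis and Wood considered a walk on alternating permutations that proposes a random transposition and accepts it if the result is still alternating. Their experiments suggested that it mixes in order $n\log n$ steps. We prove this for every starting point, and show that the spectral gap has order $1/n$. In continuous time, the same results hold for the linear extensions of every poset of bounded bandwidth, in particular for every descent class with bounded runs. The proof compares the walk with the erasure of a sparse random set of entries, and uses jeu de taquin to show that such an erasure destroys a fixed fraction of the relative entropy.
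\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$. A permutation $\sigma\in\Sym_n$ is \emph{alternating} if $\sigma(1)>\sigma(2)<\sigma(3)>\cdots$. By a theorem of Andr\'e, the proportion of such permutations is the coefficient of $x^n$ in $\tan x+\sec x$, which is exponentially small.

In their study of tridiagonal doubly stochastic matrices, Diaconis and Wood \cite{DW} considered the following \emph{transposition walk} on alternating permutations. Choose $i,j\in[n]$ independently and uniformly. Exchange $\sigma(i)$ and $\sigma(j)$ if the result is alternating, and otherwise do nothing. The stationary distribution is uniform. The \emph{mixing time} is the first time at which the total variation distance to it is at most $1/4$ from every starting point. Their experiments suggested a positive answer to the following question.

\begin{prob}\label{prob:DW} {\rm (Diaconis--Wood).}
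Does the transposition walk on alternating permutations mix in order $n\log n$ steps?
\end{prob}

Without the constraint, Diaconis and Shahshahani \cite{DS} found the mixing time $\frac12n\log n$ by character theory. Hanlon \cite{Hanlon} diagonalized the walk on permutations with one-sided restrictions, and Blumberg \cite{Blumberg} proved cutoff for some of these; see also \cite{DGH}. In those models the values allowed at a position are fixed in advance. For alternating permutations they depend on the neighbouring entries.

Alternating permutations are the linear extensions of a zigzag poset. On the linear extensions of any poset, the walk that exchanges consecutive values mixes in $O(n^3\log n)$ steps \cite{BD,Wilson}. Comparison with that walk gives a spectral gap $\Omega(n^{-4})$ in Problem \ref{prob:DW}, and we know of no earlier bound close to the predicted one. Recently, Wang \cite{Wang} proved an optimal mixing bound for the random-to-random shuffle on linear extensions, which was introduced in \cite{AST}. One step of that shuffle may change order $n$ values, whereas a transposition changes two.

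Our main result answers Problem \ref{prob:DW}.

\begin{thm}\label{thm:alt}
The mixing time of the transposition walk on the alternating permutations in $\Sym_n$ lies between $(\frac12-o(1))\,n\log n$ and $Cn\log n$, for an absolute constant $C$. Its spectral gap is of order $1/n$.
\end{thm}

We prove a more general statement, Theorem \ref{thm:main}, which also covers other descent classes and standard tableaux of thin skew shapes.

\section{Preliminaries and Main results}
In this section we state the general theorem and the four propositions that imply it.

\subsection{Banded posets}
Let $P=([n],\prec)$ be a poset. We call its elements \emph{sites}. Let $\Omega$ be the set of $\sigma\in\Sym_n$ such that $\sigma(i)<\sigma(j)$ whenever $i\prec j$, and call $\sigma(i)$ the \emph{label} of $i$. Let $\mu$ be the uniform distribution on $\Omega$.

The transposition walk on $\Omega$ is defined as before. Its transition matrix $K$ is symmetric. It is irreducible, since exchanges of consecutive labels connect $\Omega$. Let $\nu_t$ be the law at time $t$ of the walk that starts at a given point and makes its steps at the times of a Poisson process of rate one.

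\begin{defi}{\rm
For an integer $b\ge1$, the poset $P$ is \emph{$b$-banded} if $i\prec j$ implies $|i-j|\le b$.
}\end{defi}

The zigzag poset is $1$-banded. The permutations with a prescribed descent set correspond to a $b$-banded poset if each monotone run has at most $b+1$ entries. A skew shape whose rows and columns have at most $w$ cells is $w^2$-banded when its cells are numbered row by row.

Throughout, $b$ is fixed and $n$ is large. The positive constants $c,C$ may change from line to line. They depend only on $b$ and on the fixed parameters of the statement in which they occur. We write $N_r(S)$ for the set of sites within distance $r$ of $S\subset[n]$.

\begin{thm}\label{thm:main}
For every $b$-banded poset, every starting point and every $t\ge0$, we have
\begin{equation}\label{eqn:main}
\|\nu_t-\mu\|_{TV}\le Cn\,e^{-ct/n}+Ce^{-cn}.
\end{equation}
The mixing time in continuous time lies between $(\frac12-o(1))\,n\log n$ and $Cn\log n$. The spectral gap of $K$ lies between $c/n$ and $4/n$.
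\end{thm}

\subsection{Insertion and deletion}
We use Sch\"utzenberger's slides (see \cite{Stanley}). Suppose that the sites of an order ideal carry distinct real labels, increasing along $\prec$.

\medskip\noindent
{\bf Algorithm A} (insertion). Let $m$ be minimal outside the ideal, and put a new label $v$ at $m$. As long as some site below $v$ carries a label greater than $v$, exchange $v$ with the greatest label below it.

\medskip\noindent
{\bf Algorithm B} (deletion). Choose a label $v$. As long as some site above $v$ is labelled, exchange $v$ with the least label above it. Then remove $v$, vacating its site.

\medskip
Both algorithms keep the labelling increasing, and they are inverse to each other. An insertion at $m$ reads and changes only sites $i\preceq m$, and it moves old labels only upwards.

\subsection{Entropy}
Let $D(\cdot\,\|\,\cdot)$ be relative entropy, and put $D(\nu)=D(\nu\|\mu)\le\log n!$. For a function $f\ge0$ and a $\sigma$-field $\G$, put
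\[
\Ent(f\mid\G)=\E\Big[f\log\frac{f}{\E[f\mid\G]}\Big],
\]
and write $\Ent f$ when $\G$ is trivial. Expectations on $\Omega$ refer to $\mu$. We freely use convexity of $D$, the data processing inequality, and the chain rule $\Ent f=\Ent(f\mid\G)+\Ent\E[f\mid\G]$. We also use the standard relations
\begin{gather}
\Ent(f\mid\G)=\min_g\E\,\varphi(f,g),\qquad \varphi(u,v)=u\log(u/v)-u+v\ge0,\label{eqn:var}\\
\E\big(\sqrt f-\sqrt{\E[f\mid\G]}\big)^2\le\Ent(f\mid\G),\label{eqn:hell}
\end{gather}
where the minimum is over $\G$-measurable $g\ge0$. If each atom of $\G$ consists of at most $n!$ equally likely points, then an event $A\in\G$ contributes at most $\E[f1_A]\log n!$ to $\Ent(f\mid\G)$.

Let $f^{ij}$ denote $f$ composed with the exchange of coordinates $i$ and $j$. The next theorem holds with an absolute constant $C$.

\begin{thm}\label{thm:known} {\rm (Gao--Quastel \cite{GQ}, Goel \cite{Goel}; Lee--Yau \cite{LY}).}
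\begin{enumerate}
\item For the uniform measure on $\Sym_m$ and $f>0$, we have
\[
\Ent f\le\frac Cm\sum_{i,j}\E\big[(f-f^{ij})(\log f-\log f^{ij})\big].
\]
\item For the uniform measure on the binary words of length $n$ with $\lfloor n/2\rfloor$ ones and $f\ge0$, we have
\[
\Ent f\le\frac Cn\sum_{i,j}\E\big(\sqrt f-\sqrt{f^{ij}}\big)^2.
\]
\end{enumerate}
\end{thm}

An \emph{$\varepsilon$-random set} contains each site independently with probability $\varepsilon$. Let $\nu_{U^c}$ be the law under $\nu$ of the labels outside $U$. For an $\varepsilon$-random set $U$, define
\[
D_\varepsilon(\nu)=\E_U\,D(\nu_{U^c}\|\mu_{U^c}).
\]
This is the entropy that survives the erasure of $U$. Note that $D(\nu_{U^c}\|\mu_{U^c})$ decreases as $U$ grows. We need the following elementary domination (cf.\ \cite{LSS}).

\begin{lem}\label{lem:dom}
Let a countable indexed family of sets $B\subset[n]$ have weights $q_B\ge0$ with $\sum_{B\ni i}q_B\le\varepsilon\le1$ for all $i$. Select the sets independently, $B$ with probability at most $q_B^{|B|}$. Then the union of the selected sets can be coupled to lie in an $\varepsilon$-random set.
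\end{lem}

\begin{proof}
For each pair $i\in B$, toss a coin with success probability $q_B$. We may arrange that $B$ is selected only if all of its coins succeed. The events that a site has a successful coin are independent, and each has probability at most $\varepsilon$.
\end{proof}

\subsection{Free sites}
Put $h=b+1$. The \emph{level} $\ell(i)\in[h]$ is the greatest size of a chain with top element $i$. Divide the labels into consecutive intervals $I_0<I_1<\dots<I_{h+1}$ whose lengths differ by at most one.

Every site is within distance $b$ of a maximal site and of a minimal site. So we can fix disjoint sets $Z^+$ of maximal sites and $Z^-$ of minimal sites, each of size at least $n/(30b)$, such that any two sites of $Z^+\cup Z^-$ are more than $10b$ apart.

\begin{defi}{\rm
A site $z\in Z^+$ is \emph{free} in $\sigma$ if all labels below $z$ lie in $I_0$ and $\sigma(z)\notin I_0$. A site $z\in Z^-$ is \emph{free} if all labels above $z$ lie in $I_{h+1}$ and $\sigma(z)\notin I_{h+1}$. A free site has \emph{type} $\ell$ if its label lies in $I_\ell$. We call $\sigma$ \emph{$\gamma$-rich} if $Z^+$ contains at least $\gamma n$ free sites of each type $1,\dots,h+1$, and $Z^-$ contains at least $\gamma n$ free sites of each type $0,\dots,h$.
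}\end{defi}

Write $\sigma\sim\sigma'$ if $\sigma$ and $\sigma'$ have the same free sites and agree at all other sites. Let $R$ be the kernel that replaces $\sigma$ by a uniform member of its class. Put $H(t)=D(\nu_t)$. The following statements hold uniformly in the starting point.

\begin{pro}\label{pro:rich}
There are $\gamma>0$ and $t_0\le Cn$ such that, for $t\ge t_0$, the configurations that are not $\gamma$-rich have $\nu_t$-probability $O(e^{-cn})$.
\end{pro}

From now on, \emph{rich} means $\gamma$-rich.

\begin{pro}\label{pro:shuffle}
For $t\ge t_0$, we have $H(t)\le D(\nu_tR)-CnH'(t)+O(e^{-cn})$.
\end{pro}

\begin{pro}\label{pro:erase}
There is $\varepsilon>0$, depending only on $b$, such that for $t\ge t_0$ and $n\le k\le4n$, we have $D(\nu_tK^kR)\le D_\varepsilon(\nu_t)+O(e^{-cn})$.
\end{pro}

\begin{pro}\label{pro:contract}
For each fixed $\varepsilon\in(0,1)$ and all $t\ge t_0$, we have $D_\varepsilon(\nu_t)\le(1-c)H(t)+O(e^{-cn})$.
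\end{pro}

Proposition \ref{pro:contract} is a block factorization of entropy. Such inequalities are known for spin systems \cite{CLV} and for unconstrained permutations (see \cite{CS}). Proposition \ref{pro:erase} tracks the sites whose initial values are forgotten, an idea used by Lubetzky and Sly \cite{LS} for the Ising model.

\section{Proof of Theorems \ref{thm:alt} and \ref{thm:main}}
In this section we assume Propositions \ref{pro:rich}--\ref{pro:contract}, which are proved in Sections 4--6.

\begin{lem}\label{lem:marginal}
For all $i,v\in[n]$, we have $\mu(\sigma(i)=v)\le(2b+1)^2/n$.
\end{lem}

\begin{proof}
For a maximal site $m$, let $e_m$ be the number of linear extensions of $P-m$. For each $v$, exactly $e_m$ members of $\Omega$ vacate $m$ when $v$ is deleted. In a given $\sigma$, only the labels on $N_b(m)$ can vacate $m$. Hence $ne_m\le(2b+1)|\Omega|$. If $\sigma(i)=v$, then deleting $v$ vacates one of the at most $2b+1$ sites $m\succeq i$. Summing $e_m$ over these gives the bound.
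\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:main}.}
Let $t\ge t_0$ and $2n\le s\le3n$. The number of steps in a period of length $s$ lies in $[n,4n]$ with probability $1-O(e^{-cn})$. By convexity and Propositions \ref{pro:erase} and \ref{pro:contract},
\[
D(\nu_{t+s}R)\le(1-c)H(t)+O(e^{-cn}).
\]
Apply Proposition \ref{pro:shuffle} at time $t+s$ and average over $s$. Since $H$ is nonincreasing, we get
\[
H(t+3n)\le(1-c)H(t)+C\big(H(t)-H(t+3n)\big)+O(e^{-cn}).
\]
Hence $H(t+3n)\le\big(1-\frac{c}{1+C}\big)H(t)+O(e^{-cn})$. Iterating from $H(t_0)\le n\log n$ and applying Pinsker's inequality gives (\ref{eqn:main}), and with it the upper bound on the mixing time.

The spectral gap $\lambda$ satisfies $e^{-\lambda t}\le2\max\|\nu_t-\mu\|_{TV}$, the maximum being over starting points. Taking $t=n^2$ gives $\lambda\ge c/n$. Conversely, a nonempty event $\{\sigma(i)=v\}$ has probability at most $1/2$ by Lemma \ref{lem:marginal}, and a step leaves it with probability at most $2/n$. Its indicator, used as a test function, gives $\lambda\le4/n$.

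Finally, fix $\delta>0$. At time $(\frac12-\delta)n\log n$, in discrete or continuous time, the number of sites never chosen tends to infinity in probability, by the coupon collector estimate. These sites keep their initial labels. By Lemma \ref{lem:marginal}, a sample from $\mu$ agrees with the starting point at $O(1)$ sites in expectation. So the total variation distance tends to $1$.
\qed

\medskip\noindent\emph{Proof of Theorem \ref{thm:alt}.}
Only the upper bound in discrete time remains. For $1\le u,v\le n/2$ with $\sigma(2v)<\sigma(2u)$, the exchange of positions $2u-1$ and $2v$ is rejected. So at least $\lfloor n/2\rfloor(\lfloor n/2\rfloor-1)\ge n^2/5$ ordered pairs are rejected, and $K=\frac15I+\frac45K'$ for a stochastic matrix $K'$.

Thus $K^k$ is a binomial mixture of powers of $K'$. It follows that corresponding rows of $K^k$ and $K^{k+1}$ are at total variation distance $O(k^{-1/2})$. Let $N$ be a Poisson variable with integer mean $t$. Since $\nu_tK^k=\E K^{k+N}(\sigma,\cdot)$ and $\E|N-t|\le\sqrt t$, we obtain
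\[
\|K^{k+t}(\sigma,\cdot)-\mu\|_{TV}\le\|\nu_t-\mu\|_{TV}+C\sqrt{t/k}.
\]
Choose $t=O(n\log n)$ so that the first term is at most $1/8$, and let $k$ be a large constant multiple of $t$.
\qed

\section{Creating and shuffling free sites}
In this section we prove Propositions \ref{pro:rich} and \ref{pro:shuffle}.

\subsection{Creating free sites}

\begin{lem}\label{lem:partners}
Let $\sigma(i)=v>u\ge0$, and suppose that all labels below $i$ are at most $u$. Then at least $(v-u-1)/(2b+1)$ of the labels in $(u,v)$ can legally be exchanged with $v$. The dual statement holds for raising a label.
\end{lem}

\begin{proof}
Let $j$ be maximal among the sites with labels in $(u,v)$. Then $j$ is incomparable with $i$, and all labels above $j$ exceed $v$. So the exchange is legal. Every site with a label in $(u,v)$ is within distance $b$ of such a site $j$.
\end{proof}

\noindent\emph{Proof of Proposition \ref{pro:rich}.}
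By symmetry, it suffices to treat $Z^+$ and one type $\ell\ge1$. Divide $I_0$ into consecutive intervals $I_0^1<\dots<I_0^h$ of nearly equal length. Choose a constant $\beta>0$ such that these lengths are at least $3(2b+1)\beta n$.

For $z\in Z^+$, let the \emph{target} of $z$ be $I_\ell$, and let the target of $d\prec z$ be $[1,\max I_0^{\ell(d)}]$. Define the \emph{rank} of $z$ as
\[
\sum_{d\preceq z}\Big\lceil\frac{\text{distance from $\sigma(d)$ to the target of $d$}}{\beta n}\Big\rceil .
\]
The rank is at most a constant integer $J$, and a site of rank $0$ is free of type $\ell$.

We claim that a positive rank is lowered by at least $\beta n$ legal exchanges. There are two cases.
\begin{itemize}
\item Some $d\prec z$ misses its target. Take a minimal such $d$, and apply Lemma \ref{lem:partners} to $d$ with $u=\min I_0^{\ell(d)}-1$.
\item Only $z$ misses its target. If its label is too large, apply the lemma to $z$ with $u=\min I_\ell-1$. If it is too small, apply the dual statement with the bound $\max I_\ell+1$.
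\end{itemize}
In each case there are at least $3\beta n$ partners, and none of them takes the label beyond the target. Discard the partners in $N_b(z)$ and those that change the label by less than $\beta n$. At least $\beta n$ remain, which proves the claim.

Let $X_j$ count the sites of $Z^+$ of rank at most $j$. One step changes $X_j$ by at most $2$, and its conditional expected change is at least
\[
\big(\beta(X_{j+1}-X_j)-2(2b+1)X_j\big)/n.
\]
Put $\gamma_J=1/(30b)$. Successively choose $\gamma_j>0$ so small that this drift is at least $2\gamma_j$ whenever $X_{j+1}\ge\gamma_{j+1}n$ and $X_j\le2\gamma_jn$.

We show by downward induction that, after any fixed number $k\ge(J-j)n$ of steps, $X_j\ge\gamma_jn$ with probability $1-O(e^{-cn})$. This is clear for $j=J$. For $j<J$, a union bound lets us assume that $X_{j+1}\ge\gamma_{j+1}n$ throughout the last $n$ steps. Suppose that $X_j<\gamma_jn$ at the end. Consider the steps after $X_j$ last exceeded $2\gamma_jn$ in this period, or all $n$ steps if it never did. Over these steps the martingale part of $X_j$ falls by at least $\gamma_jn-2$. By Azuma's inequality and a union bound over the first such step, this has probability $O(e^{-cn})$.

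At any time $t\ge t_0:=2Jn$, at least $Jn$ steps have been made with probability $1-O(e^{-cn})$. The case $j=0$ completes the proof.
\qed

\subsection{Shuffling free sites}\mbox{}

\smallskip\noindent\emph{Proof of Proposition \ref{pro:shuffle}.}
Let $E_+$ and $E_-$ average over the permutations of the labels on the free sites of $Z^+$ and $Z^-$, respectively. Let $E_0$ average over the permutations of those labels in $I_1\cup\dots\cup I_h$ that lie on free sites. These are conditional expectations, and all the transpositions involved are legal.

The operators $E_+$ and $E_-$ commute. On a class of $\sim$, the range of $E_0$ consists of the functions of the positions of the labels in $I_0\cup I_{h+1}$. This range is invariant under the self-adjoint operators $E_\pm$, so they also commute with $E_0$. The same description shows that $E_+E_-E_0=R$.

Let $f$ be the density of $\nu_t$. If $E,E'$ are commuting conditional expectations, then data processing gives
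\[
\Ent Ef-\Ent E'Ef=D\big((Ef)\mu\,\|\,(EE'f)\mu\big)\le\Ent f-\Ent E'f.
\]
Consequently
\[
\Ent f-\Ent Rf\le\sum_{a\in\{+,-,0\}}(\Ent f-\Ent E_af).
\]
By Proposition \ref{pro:rich}, the classes without a rich member contribute $O(e^{-cn})$ to the right side. On every other class, each $E_a$ shuffles at least $\gamma n$ sites. By Theorem \ref{thm:known}(1), these classes contribute at most
\[
\frac Cn\sum_{i,j}\E\big[(f-f^{ij})(\log f-\log f^{ij})\big]=-2CnH'(t),
\]
where illegal exchanges are omitted from the sum.
\qed

\section{Erasing labels with the walk}
In this section we prove Proposition \ref{pro:erase}. We couple the walks from different starting points so that a random set of sites hands its labels over to free sites, where $R$ shuffles them.

\subsection{The coupling}
Fix $n\le k\le4n$ and a starting point $\sigma$. The construction may \emph{fail} at the two places indicated.

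Choose a $\frac12$-random set $Y$. Call a free site $z$ of $\sigma$ \emph{usable} if $N_b(z)\subset Y$. The usable sites and their types are determined by $Y$ and $\sigma|_Y$. Put $\gamma'=2^{-2b-2}\gamma$. For each $\ell\in[h]$, choose by a fixed rule sets $T_\ell^\pm\subset Z^\pm$, each consisting of $\lceil\gamma'n\rceil$ usable sites of type $\ell$. Declare failure if this is impossible or if $|Y|>2n/3$. For rich $\sigma$, this has probability $O(e^{-cn})$. Fix an involution $j\mapsto j^*$ of $[n]$ that exchanges $T^+_\ell$ with $T^-_\ell$ for each $\ell$ and fixes all other sites.

\medskip\noindent
{\bf Algorithm C.} Draw $k$ independent uniform pairs $(i,j)\in[n]^2$ and process them in order. If $i\notin Y$ and the current label of $i$ lies in $I_0$, attempt the exchange of $i$ with $j^*$. Otherwise attempt the exchange of $i$ with $j$.

\medskip
Since $j^*$ is uniform, this runs $k$ steps of the walk. Divide the steps into $3h$ \emph{rounds} of nearly equal length. Assign to them the levels
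\[
1,\dots,h;\qquad h,\dots,1;\qquad1,\dots,h,
\]
and call these three groups \emph{sweeps}. A site $i\notin Y$ is \emph{idle} in a round if it occurs in no pair of that round. It is \emph{served} in a round of level $\ell$ if the following conditions hold.
\begin{enumerate}
\item It occurs in exactly one pair of the round, and this pair is $(i,j)$ with $j\in T^+_\ell$.
\item None of the other $k-1$ pairs has an entry in $N_b(\{j,j^*\})$.
\end{enumerate}
In this case we say that the service \emph{reserves} $j$ and $j^*$.

Let $A_s$ and $A'_s$ be the sets of served and idle sites in round $s$. A given site outside $Y$ is served with probability at least
\[
\Big\lfloor\frac k{3h}\Big\rfloor\frac{\gamma'}n\Big(1-\frac{4b+3}n\Big)^{2k}\ge c,
\]
and idle with probability at least $(1-1/n)^{2k}\ge c$. Changing one pair changes $|A_s|$ and $|A'_s|$ by $O(1)$. By the bounded differences inequality, there is a constant $p>0$ such that all these sets have at least $2pn$ elements with probability $1-O(e^{-cn})$.

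Permute the names of the sites outside $Y$ in the pairs of round $s$ only. This preserves the law of the pairs, permutes $(A_s,A_s')$, and leaves the sets of the other rounds unchanged. Hence, given their sizes, the pairs $(A_s,A'_s)$ are independent and uniformly distributed pairs of disjoint subsets of $[n]\setminus Y$.

We may therefore couple the construction with independent uniform variables $\xi_{i,s}\in[0,1]$, independent of $Y$ and of these sizes, as follows. The set $A_s$ consists of the sites outside $Y$ with the smallest $\xi_{i,s}$, and $A'_s$ consists of those with the largest. Let $W$ be the set of $i\notin Y$ such that $\xi_{i,s}<p$ in the three rounds of level $\ell(i)$, and $\xi_{i,s}>1-p$ in all other rounds. Declare failure unless
\begin{equation}\label{eqn:obey}
\text{each $i\in W$ is served in the rounds of level $\ell(i)$ and idle in the others.}
\end{equation}
By binomial concentration, this second failure has probability $O(e^{-cn})$.

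The law of $(Y,W)$ does not depend on $\sigma$, and $W$ is a $\frac12p^{3h}$-random set. Given $(Y,W)$, the joint law of the $k$ pairs and of the failure event depends on $\sigma$ only through $\sigma|_Y$.

\subsection{The forgotten sites}
Put $r=(3h+3)b$ and $U=\{i:N_r(i)\subset W\}$. Note that $U\cap Y=\emptyset$.

\begin{lem}\label{lem:forget}
Suppose that there is no failure, and let $\sigma'\in\Omega$ agree with $\sigma$ outside $U$. Then Algorithm C, with the same pairs, takes $\sigma$ and $\sigma'$ to the same class of $\sim$.
\end{lem}

\begin{proof}
Consider a service of a site $i$. No other step reads or changes the two reserved sites, or changes a site comparable with them. A label in $I_0$ is offered to the free site in $Z^-$, and any other label to the free site in $Z^+$. So the exchange is accepted exactly when the new label fits at $i$, and both reserved sites stay free until the end.

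We first bound the spread of disagreements between the two runs. Put $V_s=N_{sb}(U)$, so that $V_{3h+3}\subset W$. We claim that during round $s$, of level $\ell$, the runs differ only on $V_{s-1}$, on the sites of level $\ell$ in $V_s$, and on sites reserved by earlier services. We check that each step preserves this.
\begin{itemize}
\item A step that involves no site of $V_{s+1}$ reads none of these sites. It acts identically in both runs.
\item By (\ref{eqn:obey}), any other step is the service of a site $i\in V_{s+1}$ of level $\ell$. If $i\in V_s$, then it changes only permitted sites. If $i\notin V_s$, then the other sites comparable with $i$ lie outside $V_{s-1}$, have level different from $\ell$, and are not reserved. So the step again acts identically in both runs.
\end{itemize}
Hence the final configurations differ only on $V_{3h}$ and on reserved sites.

We next follow either run through the three sweeps.

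(i) Let $N_b(i)\subset W$. After the first sweep, each $d\preceq i$ has label at most $\max I_{\ell(d)}$. Indeed, when $d$ is served, all labels below it are less than $\min I_{\ell(d)}$, by induction on the level. If its label exceeds $\max I_{\ell(d)}$, then the offered label is smaller and fits. Otherwise the bound holds whether or not the exchange is accepted.

(ii) Let $N_{2b}(i)\subset W$. After the second sweep, each $d\succeq i$ has its label in $I_{\ell(d)}$. Indeed, when $d$ is served, the labels above it exceed $\max I_{\ell(d)}$, by downward induction. The labels below it still satisfy (i). So the exchange is accepted.

(iii) Let $N_{3b}(i)\subset W$. By (ii), the site $i$ and all sites comparable with it have labels in the intervals of their levels throughout the third sweep. So the last service $(i,j)$ uses $j$ rather than $j^*$, and it is accepted. The final label of $i$ is the initial label of $j$, which is the same in both runs.

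Statement (iii) applies to every $i\in V_{3h}$. So the final configurations differ only at reserved sites, which are free in both. Since distinct sites of $Z^+\cup Z^-$ are incomparable, the two configurations have the same free sites.
\end{proof}

\noindent\emph{Proof of Proposition \ref{pro:erase}.}
Define a kernel $\Lambda$ from $\Omega$ to $\Omega\cup\{\dagger\}$. It returns $\dagger$ on failure, and otherwise applies $R$ to the result of Algorithm C. By Lemma \ref{lem:forget}, the law of its output given $(Y,W)$ depends only on the labels outside $U$. Write $\nu=\nu_t$. Convexity and data processing give
\[
D(\nu\Lambda\|\mu\Lambda)\le\E\,D(\nu_{U^c}\|\mu_{U^c}).
\]
Apply Lemma \ref{lem:dom} to the sets $N_r(i)$, with weights $q=p^{3h}/(4r+2)$. It shows that $U$ can be coupled to contain an $\varepsilon$-random set, where $\varepsilon=q^{2r+1}$. So the right side is at most $D_\varepsilon(\nu)$.

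On $\Omega$ we have $\Lambda\le K^kR$ entrywise, and hence $\mu\Lambda\le\mu$. Put $\eta=\nu\Lambda(\dagger)$, which is $O(e^{-cn})$ by Proposition \ref{pro:rich}. The term of $\dagger$ in $D(\nu\Lambda\|\mu\Lambda)$ is at least $\eta\log\eta$. Therefore
\[
\sum_{\sigma\in\Omega}\nu\Lambda(\sigma)\log\frac{\nu\Lambda(\sigma)}{\mu(\sigma)}\le D_\varepsilon(\nu)-\eta\log\eta.
\]
The measure $\nu K^kR$ is the sum of $\nu\Lambda|_\Omega$ and a measure of mass $\eta$. By convexity, $D(\nu K^kR)$ exceeds the left side by at most $\eta\log n!-(1-\eta)\log(1-\eta)=O(e^{-cn})$.
\qed

\section{Entropy contraction under erasure}
In this section we prove Proposition \ref{pro:contract}. We lift functions on $\Omega$ to a product space, factorize their entropy there, and return to $\Omega$ by showing that the lift is local.

\subsection{A bijection $\OO\times\Sym_n\rightarrow\Omega\times[0,1]^n$}
Let $\OO=\{x\in[0,1]^n:x_i\le x_j\text{ if }i\prec j\}$ be the order polytope, with its uniform measure. We ignore the null set where two coordinates are equal.

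Given $(x,\pi)\in\OO\times\Sym_n$, start with no labels, and insert the label $\pi(m)$ at the site $m$ at time $x_m$. Let $\sigma=\Phi(x,\pi)\in\Omega$ be the result, and let $\tau_i$ be the time at which the label $\sigma(i)$ was inserted. This is a sorting procedure in the manner of \cite{NPS}, but with a random order of insertion.

Deleting the labels in decreasing order of their times recovers $(x,\pi)$ from $(\sigma,\tau)$. The map $(x,\pi)\mapsto(\sigma,\tau)$ is thus a bijection, and piecewise it permutes coordinates. So for uniform $(x,\pi)$, the configuration $\sigma$ has law $\mu$, and the $\tau_i$ are independent and uniform given $\sigma$.

\begin{exa}{\rm
For the zigzag poset with $n=5$, let $x=(0.7,0.1,0.5,0.3,0.9)$ and $\pi=(1,4,2,5,3)$. The successive labellings are
\[
(\cdot,4,\cdot,\cdot,\cdot),\quad(\cdot,4,\cdot,5,\cdot),\quad(\cdot,4,5,2,\cdot),\quad(4,1,5,2,\cdot),\quad(4,1,5,2,3),
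\]
and $\tau=(0.1,0.7,0.3,0.5,0.9)$.
}\end{exa}

An \emph{$i$-path} is a sequence of sites outside $N_b(i)$ that starts in $N_{3b}(i)$, has steps of length at most $2b$, and along which $x$ increases. Let $L_i$ be the greatest number of sites in an $i$-path, and let $J_i$ be the least $j$ with $2^j\ge2b(L_i+1)$. These depend only on the coordinates of $x$ outside $N_b(i)$. The \emph{block} $B(i,j)$ consists of the sites in the dyadic interval of length $2^j$ containing $i$ and in its two neighbouring dyadic intervals.

\begin{lem}\label{lem:local}
\begin{enumerate}
\item Changing $x$ on $N_b(i)$, or changing the label $\pi(i)$, changes $\Phi$ only on $B(i,J_i)$. Changing $\pi(i)$ and $\pi(i')$ changes $\Phi$ only on $B(i,J_i)\cup B(i',J_{i'})$. Here the labels may be any distinct reals.
\item There is a probability distribution $(w_j)_{j\ge0}$, proportional to $e^{-cj2^j}$, such that $\PP(J_i=j\mid\sigma)\le Cw_j^2$ for all $i,j,\sigma$.
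\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $M_i$ be the union of $N_b(i)$ and all $i$-paths. If $m\in M_i$, $m'\notin M_i$ and $|m-m'|\le2b$, then $x_{m'}<x_m$. Insertions at sites more than $2b$ apart commute. So we may perform all insertions outside $M_i$ first, and these are unaffected by the change. The remaining insertions act inside $N_b(M_i)\subset N_{2b(L_i+1)}(i)\subset B(i,J_i)$. For two sites, use $M_i\cup M_{i'}$.

(2) A label moves down while it is being inserted and only up afterwards. So it ends within distance $2b$ of its site of insertion. An $i$-path with $k$ sites therefore yields a sequence of $k$ sites that starts in $N_{5b}(i)$, has steps of length at most $6b$, and along which $\tau$ increases. Hence $\PP(L_i\ge k\mid\sigma)\le(12b+1)^k/k!$. Since $J_i=j$ implies $L_i\ge2^j/(4b)-1$, the bound follows.
\end{proof}

\subsection{Two entropy inequalities}
The first inequality is a consequence of Wang's factorization on the order polytope \cite{Wang}. We include a proof, which follows his convex transport argument.

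\begin{lem}\label{lem:Wang} {\rm (Wang).}
For bounded measurable $F\ge0$ on $\OO$, we have
\[
\Ent F\le(2b+1)\sum_{m}\Ent\big(F\mid x\text{ outside }N_b(m)\big).
\]
\end{lem}

\begin{proof}
Assume $\E F=1$. By the theorems of Brenier \cite{Brenier} and McCann \cite{McCann}, there is a convex function $\Psi$ on $\mathbb R^n$ with all subgradients in $\OO$, whose gradient transports the density $F$ to the uniform measure, and which satisfies $F=\det\nabla^2\Psi$ almost everywhere on $\{F>0\}$. The Hessian is taken in Alexandrov's sense. Hadamard's inequality gives
\begin{equation}\label{eqn:Hadamard}
\Ent F\le\sum_i\E\big[F\log\partial_i^2\Psi\big].
\end{equation}

Fix a maximal site $m$ and a point $y$ of the order polytope of $P-m$. Let $x(v)$ be the result of inserting $v\in[0,1]$ at $m$, and let $i(v)$ be the site where $v$ stops. The path $x(v)$ is continuous, its velocity is the unit vector of coordinate $i(v)$, and $i(v)$ moves upwards in $P$ as $v$ grows.

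At a corner where the direction changes from $i$ to $i'\succ i$, every subgradient $p$ of $\Psi$ has $p_i\le p_{i'}$. Hence $\Psi(x(v))$ is convex in $v$, with slopes in $[0,1]$. Its pointwise second derivative $a(v)$ satisfies $\int_0^1a\le1$. Let $F_m$ be the conditional expectation of $F$ given the coordinates outside $N_b(m)$; it is constant along the path. The Gibbs variational inequality and (\ref{eqn:var}) give
\[
\int_0^1F(x(v))\log a(v)\,dv\le\Ent_{[0,1]}(F\circ x)\le\int_0^1\varphi(F,F_m)(x(v))\,dv.
\]
By Algorithm B, the map $(m,y,v)\mapsto(x(v),i(v))$ is a volume-preserving bijection onto $\OO\times[n]$, up to null sets. Integrate the last inequality over $y$, sum over $m$, and divide by the volume of $\OO$. The left side becomes the right side of (\ref{eqn:Hadamard}). On the right side, a given pair $(m,x)$ arises from at most $2b+1$ sites $i$.
\end{proof}

\begin{lem}\label{lem:pool}
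Let $T\subset[m]$ with $|T|\ge4$, and let $f\ge0$ on $\Sym_m$ be invariant under permutations of the coordinates in $T$. Then
\[
\Ent f\le e^{4m/(|T|-3)}\sum_{i\notin T}\Ent\big(f\mid\pi\text{ outside }T\cup\{i\}\big).
\]
\end{lem}

\begin{proof}
First let $(X,X')$ be a uniform pair of distinct elements of $[q]$, where $q\ge6$. Let $g(X,X')$ be a probability density, with marginal densities $u$ and $v$ on $[q]$. Then $\E[u(X)v(X')]=1+(1-\E[uv])/(q-1)$. By (\ref{eqn:hell}),
\[
1-\E[uv]\le1-\big(\E\sqrt{uv}\big)^2\le\E(\sqrt u-\sqrt v)^2\le2(\Ent u+\Ent v).
\]
The Gibbs variational inequality now gives
\[
\Ent g\ge\Ent u+\Ent v-\log\E[u(X)v(X')]\ge\frac{q-3}{q-1}(\Ent u+\Ent v).
\]
By the chain rule, this is equivalent to
\begin{equation}\label{eqn:pair}
\Ent g\le\frac{q-3}{q-5}\big(\Ent(g\mid X)+\Ent(g\mid X')\big).
\end{equation}

Let $e_k$ be the average of $\Ent(f\mid\pi\text{ outside }T\cup S)$ over the $k$-subsets $S$ of $[m]\setminus T$, and put $d_k=e_{k+1}-e_k$. Thus $e_0=0$. Take distinct $i,j\notin T\cup S$, and condition on $\pi$ outside $T\cup S\cup\{i,j\}$. Apply (\ref{eqn:pair}), with $q=|T|+k+2$, to $\E[f\mid\pi\text{ outside }T\cup S]$ as a function of $(\pi(i),\pi(j))$. Averaging gives $d_k+d_{k+1}\le2d_k(q-3)/(q-5)$, so that
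\[
d_{k+1}\le\Big(1+\frac4{|T|-3}\Big)d_k.
\]
Hence $\Ent f=\sum_kd_k\le e^{4m/(|T|-3)}(m-|T|)\,d_0$, as required.
\end{proof}

\subsection{A local inequality on $\Omega$}
Give a label the \emph{colour} low if it is at most $n/2$, and high otherwise. An \emph{anchor} of $\sigma$ is a site of $Z^+$ with a high label and only low labels below it, or a site of $Z^-$ with a low label and only high labels above it. A rich configuration has at least $\gamma n$ anchors in each of $Z^+$ and $Z^-$.

Fix $U_0\subset[n]$. For $S\subset[n]$, let $\F(S)$ be the $\sigma$-field on $\Omega$ generated by the labels outside $U_0\cup S$ and the colours outside $S$. A \emph{random block} is $B(i,j)$, where $i$ is uniform and $j$ independently has law $w$.

\begin{pro}\label{pro:local}
Fix $\alpha>0$. Let $g$ be an $\F(\emptyset)$-measurable probability density on $\Omega$. Let $\theta$ be the probability under $g\mu$ that $U_0\cap Z^+$ or $U_0\cap Z^-$ contains fewer than $\alpha n$ anchors. Then, for independent random blocks $B,B'$, we have
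\[
\Ent g\le Cn\,\E_{B,B'}\Ent\big(g\mid\F(B\cup B')\big)+\theta\log n!+O(e^{-cn}).
\]
\end{pro}

\begin{proof}
Put $G=g\circ\Phi$, so that $\Ent G=\Ent g$. Let $\chi$ be the word of colours of $\pi$. Since $x$ and $\pi$ are independent, tensorization and the chain rule give
\begin{equation}\label{eqn:three}
\Ent G\le\Ent(G\mid\pi)+\Ent\big(\E[G\mid x,\chi]\mid x\big)+\Ent(G\mid x,\chi).
\end{equation}

(i) Let $\G_i$ be generated by $\pi$ and by $x$ outside $N_b(i)$. By Lemma \ref{lem:Wang}, the first term is at most $C\sum_i\Ent(G\mid\G_i)$.

(ii) Let $\G_{ij}$ be generated by $x$ and by $\pi$ outside $\{i,j\}$. Use Theorem \ref{thm:known}(2), the joint convexity of $(\sqrt u-\sqrt v)^2$, and (\ref{eqn:hell}). They bound the second term by
\[
\frac Cn\sum_{i,j}\E\big(\sqrt G-\sqrt{G^{ij}}\big)^2\le\frac{4C}n\sum_{i,j}\Ent(G\mid\G_{ij}).
\]

(iii) For the third term, call $z\in U_0$ \emph{inert} in either of the following cases.
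\begin{itemize}
\item $z\in Z^+$, the label $\pi(z)$ is high, $\pi(d)$ is low for all $d\prec z$, and the insertions at the sites $d\preceq z$ precede all other insertions in $N_{2b}(z)$.
\item $z\in Z^-$, the label $\pi(z)$ is low, and $\pi(d)$ is high for all $d\succ z$.
\end{itemize}
The sets $T^\pm\subset Z^\pm$ of inert sites are determined by $(x,\chi)$. In the first case, $\pi(z)$ is inserted above low labels, and no later insertion reads it. In the second case, only insertions of high labels read $z$. In both cases $\sigma(z)=\pi(z)$. Moreover, $\Phi$ is unchanged at the other sites if the labels on $T^+$ are replaced by fixed very large numbers and those on $T^-$ by fixed very small numbers.

It follows that $G$ is invariant under permuting $\pi$ on $T^+$ and on $T^-$. Let $\G_i'$ be generated by $x$, $\chi$, and $\pi$ outside $T^+\cup T^-\cup\{i\}$. Given $(x,\chi)$, the high and low labels form two independent uniform permutations. Tensorize over these and apply Lemma \ref{lem:pool}. For any fixed $\alpha'>0$, the event $\{|T^+|,|T^-|\ge\alpha'n\}$ then contributes at most $C\sum_i\Ent(G\mid\G'_i)$ to the third term.

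We estimate the complementary event by conditioning on $\sigma$. Let $z\in U_0$ be an anchor. Let $A\subset N_{3b}(z)$ be the upward closure of $N_{2b}(z)$. Choose a linear extension of $A$ that lists the sites $d\preceq z$ first. With probability at least $1/(10b+1)!$, the times $\tau$ on $A$ increase in this order and exceed all other times on $N_{5b}(z)$.

The deletion of the label $\sigma(i)$ affects only $N_{2b}(i)$. So on this event no other deletion touches $A$ until the labels of $A$ have been deleted, from the top and without sliding. Thus $\pi=\sigma$ and $x=\tau$ on $A$, and $z$ is inert. These events are independent for different $z$. With $\alpha'=\alpha/(2\cdot(10b+1)!)$, the complementary event therefore has mass at most $\theta+O(e^{-cn})$ under the density $G$. Its contribution is at most $\theta\log n!+O(e^{-cn})$.

(iv) We return to $\Omega$. Write $g_S=\E[g\mid\F(S)]$. Let $\G$ be $\G_i$ or $\G'_i$. The variable $J_i$ is $\G$-measurable. On an atom of $\G_i$, the configuration $\sigma$ is constant outside $B(i,J_i)$, by Lemma \ref{lem:local}(1). On an atom of $\G'_i$, replace the inert labels as in (iii) and apply the same lemma. We find that $\sigma$ is constant outside $B(i,J_i)\cup T^+\cup T^-$, and that its colours on $T^+\cup T^-\subset U_0$ are constant.

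In both cases $g_{B(i,J_i)}(\sigma)$ is $\G$-measurable. By (\ref{eqn:var}) and Lemma \ref{lem:local}(2),
\[
\Ent(G\mid\G)\le\sum_k\E\big[\PP(J_i=k\mid\sigma)\,\varphi(g,g_{B(i,k)})\big]\le C\sum_kw_k\Ent\big(g\mid\F(B(i,k))\big).
\]
Since $\PP(J_i=k,J_j=l\mid\sigma)\le C\min(w_k^2,w_l^2)\le Cw_kw_l$, the same argument gives
\[
\Ent(G\mid\G_{ij})\le C\sum_{k,l}w_kw_l\Ent\big(g\mid\F(B(i,k)\cup B(j,l))\big).
\]
The quantity $\Ent(g\mid\F(S))$ increases with $S$. Substituting these bounds in (\ref{eqn:three}) completes the proof.
\end{proof}

\noindent\emph{Proof of Proposition \ref{pro:contract}.}
Let $B_1,B_2,\dots$ be independent random blocks, and put $S_k=B_1\cup\dots\cup B_{2k}$. We first choose a constant $\delta>0$ such that $S_{\lceil\delta n\rceil}$ is sparse.

Take a Poisson number of these blocks, with mean $3\delta n$. Index the possible blocks by their central dyadic intervals. They occur independently, and one of scale $2^j$ occurs with probability at most $3\delta2^jw_j$. It has at most $3\cdot2^j$ sites, and each site lies in at most three blocks of that scale. Put
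\[
q_j=(3\delta2^jw_j)^{1/(3\cdot2^j)}.
\]
For $\delta\le1$ we have $q_j\le Ce^{-cj}$, and each $q_j$ tends to $0$ with $\delta$. So we can fix $\delta$ with $3\sum_jq_j\le\varepsilon/2$. By Lemma \ref{lem:dom} and Poisson concentration, there is an $\frac\varepsilon2$-random set $U_1$ that contains $S_{\lceil\delta n\rceil}$ with probability $1-O(e^{-cn})$. Let $U_0$ be an $\frac\varepsilon2$-random set independent of all this.

Let $f$ be the density of $\nu_t$. For $k\le\lceil\delta n\rceil$, put $f_k=\E[f\mid\F(S_k)]$. Consider the anchors $z\in U_0$ with $N_b(z)\cap S_k=\emptyset$. For fixed $U_0$ and $S_k$, this set is $\F(S_k)$-measurable, so it has the same law under $f_k\mu$ as under $\nu_t$. The events $\{z\in U_0,\ N_b(z)\cap U_1=\emptyset\}$, for $z\in Z^+\cup Z^-$, are independent and have probability at least $c$. By Proposition \ref{pro:rich}, there is therefore a constant $\alpha>0$ such that the number $\theta$ associated with $f_k$ has expectation $O(e^{-cn})$.

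By monotonicity and the chain rule,
\[
\Ent\big(f_k\mid\F(B_{2k+1}\cup B_{2k+2})\big)\le\Ent\big(f_k\mid\F(S_{k+1})\big)=\Ent f_k-\Ent f_{k+1}.
\]
Apply Proposition \ref{pro:local} to $f_k$, and average over $U_0$ and the blocks. We obtain
\[
\E\Ent f_{k+1}\le(1-c/n)\,\E\Ent f_k+O(e^{-cn}).
\]
Since $\Ent f_0\le H(t)$, iteration gives $\E\Ent f_{\lceil\delta n\rceil}\le e^{-c\delta}H(t)+O(e^{-cn})$.

Finally, $U_0\cup U_1$ can be coupled to lie in an $\varepsilon$-random set $U$. With probability $1-O(e^{-cn})$, the labels outside $U$ are $\F(S_{\lceil\delta n\rceil})$-measurable. Hence $D_\varepsilon(\nu_t)\le\E\Ent f_{\lceil\delta n\rceil}+O(e^{-cn})$, and the assertion follows.
\qed

\section{Conclusion}
We have shown that the transposition walk on alternating permutations has the same order of mixing time and spectral gap as the unconstrained walk on $\Sym_n$. The proof does not identify the constant in front of $n\log n$, and we do not know whether the walk has a cutoff.

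The bandwidth condition is used most seriously in the proof of Proposition \ref{pro:contract}. There the number of sites affected by one insertion has a superexponential tail, which allows us to cover these sites by a sparse random set. It would be interesting to know whether Theorem \ref{thm:main} holds for all posets in which each element is comparable with a bounded number of others.

\end{document}
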